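\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Mazur's rotation problem up to scale, and invariant norms with tangent ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isometric part of Mazur's rotation problem asks whether a bounded group of
operators that is transitive on the rays of a Hilbert space preserves a Euclidean
norm. We show that the answer is negative for groups that are bounded only up to
scale. For each $d>1$ there is a group with $\|T\|\|T^{-1}\|\le d$ for all its
elements that is transitive on the nonzero vectors of a nonseparable Hilbert space
and preserves no equivalent norm, even up to scalar factors. On $\ell_2$ there is
such a group with a comeagre orbit. The only obstruction to an invariant norm is
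nonmultiplicativity of the spectral radius. When it is absent, we construct an
invariant norm with an inscribed and a circumscribed tangent ellipsoid at every
point, with the best possible constant. Mazur's problem for bounded groups is not
settled here.
\end{abstract}

\section{Introduction and main result}

Cabello S\'anchez, Ferenczi, and Randrianantoanina split Mazur's question from
\cite{Banach} into two parts. The second one is the following
\cite[Problem~1.2]{CFR}.

\begin{quote}
\textbf{Mazur's problem, isometric part.} Suppose that the isometries of an
equivalent norm on a Hilbert space act transitively on its unit sphere. Must the
norm be Euclidean?
\end{quote}

A bounded group $G$ preserves the norm $\sup_{T\in G}\|Tx\|$, and if $G$ is
transitive on rays then all its invariant norms are proportional. The problem thus
asks whether every bounded group that is transitive on rays preserves a Euclidean
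norm. Since the action on rays ignores scalar factors, we consider the following
version.

\begin{quote}
\textbf{The problem up to scale.} Suppose that a group $G$ of automorphisms of a
Hilbert space is transitive on rays and that
$\sup_{T\in G}\|T\|\|T^{-1}\|<\infty$. Is there an equivalent Euclidean norm for
which every element of $G$ is a multiple of an isometry?
\end{quote}

In dimension $n$ the two questions coincide, because division by $|\det T|^{1/n}$
makes such a group bounded. The same normalization underlies the invariant
conformal structures of quasiconformal groups \cite{Tukia}. The Main Theorem shows
that in infinite dimensions the second question has a negative answer, however
close the supremum is to $1$.

For bounded groups, the known results concern the regularity of invariant norms.
Ferenczi and Rosendal \cite{FR} studied the norms preserved by nonunitarizable
representations. Cabello S\'anchez \cite{Cabello} used tangent ellipsoids to
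characterize the renormings of Hilbert space on whose sphere the contractive
automorphisms act transitively. Fang, Hu, Bao, and Liu \cite{FHBL}, building on
Pisier's renorming \cite{Pisier}, merged two invariant norms, one convex and one
smooth of power type, into a single one. This answered \cite[Problem~3.6]{CFR}.
On Hilbert space we obtain the sharp form of their conclusion.

Our proof borrows from \cite{FHBL} the device of translating a near minimizer.
Convex envelopes were used for exact $C^{1,1}$ extension in \cite{ALM}, and the
insertion of a $C^{1,1}$ function between two obstacles is Ilmanen's lemma
\cite{Bernard}. In those results the quadratic form is fixed. Here it has to vary,
and a minimax argument selects it. The counterexample combines the classical
almost transitivity of $L_p$ \cite[Chapter~9]{Rolewicz} with Poincar\'e's
translation number \cite{Ghys}.

Throughout, $(H,\|\cdot\|)$ is a real Hilbert space and $G$ is a group of linear
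automorphisms of $H$. Write $r(T)=\lim_n\|T^n\|^{1/n}$ for the spectral radius.
For an equivalent norm $N$, with operator norm $\|\cdot\|_N$, the
\emph{distortion} of $G$ is
\[
D_N(G)=\sup_{T\in G}\|T\|_N\|T^{-1}\|_N .
\]
We write $D(G)$ when $N=\|\cdot\|$. We say that $G$ \emph{preserves $N$ up to
scale} if $D_N(G)=1$, that is, if every element of $G$ is a multiple of an
isometry of $N$. The norm $N$ has \emph{tangent ellipsoids with constant $b$} if
for each $x$ with $N(x)=1$ there are Euclidean norms $|\cdot|_-$ and $|\cdot|_+$
such that
\[
b^{-1}N\le|\cdot|_-\le N\le|\cdot|_+\le bN,\qquad |x|_-=|x|_+=1 .
\]
The moduli of convexity and smoothness of $N$ are denoted by $\delta_N$ and
$\rho_N$.

\begin{maintheorem}
\begin{enumerate}
\item[(a)] For each $d>1$ there is a group $G_d$ of automorphisms of $\ell_2$
that acts transitively on a dense $G_\delta$ subset of $\ell_2$ and satisfies
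\begin{equation}\label{eq:distortion}
D(G_d)=d\le D_N(G_d)\qquad\text{for every equivalent norm }N.
\end{equation}
On a nonseparable Hilbert space there is a group satisfying
\eqref{eq:distortion} that acts transitively on the set of all nonzero vectors.

\item[(b)] A group $G$ with $D(G)<\infty$ preserves an equivalent norm up to
scale if and only if $r$ is multiplicative on $G$. In that case
$b=\sup_{T\in G}\|T\|/r(T)$ is at most $D(G)$, and $G$ preserves up to scale a
norm $N$ that has tangent ellipsoids with constant $b$ and satisfies
\[
b^{-1}\|x\|\le N(x)\le\|x\|,\qquad
\delta_N(\varepsilon)\ge\frac{\varepsilon^2}{8b^2},\qquad
\rho_N(t)\le\frac{b^2t^2}{2}.
\]
\end{enumerate}
\end{maintheorem}

Two limitations should be kept in mind. The group in (a) is not transitive on all
rays of $\ell_2$, and exact transitivity is obtained only without separability.
Moreover, the example does not yield a counterexample to Mazur's original
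problem, as explained at the end of the paper.

\section{Proof and the case of bounded groups}

We begin with the renorming needed for (b). For a quadratic form $q$, the
associated symmetric bilinear form is written $q(\cdot,\cdot)$.

\begin{lemma}\label{lem:minimax}
Let $K\ge1$, and let $\mathcal A$ be a nonempty set of squares of equivalent
Euclidean norms on $H$ such that $q\le Kq'$ for all $q,q'\in\mathcal A$. Then
there is a norm $N$ with tangent ellipsoids with constant $\sqrt K$ whose square
$F$ satisfies $q/K\le F\le q$ for all $q\in\mathcal A$ and
\begin{equation}\label{eq:second}
\frac1K F(h)\le\frac{F(x+h)+F(x-h)}2-F(x)\le KF(h)\qquad(x,h\in H).
\end{equation}
Every automorphism $T$ with $\{q\circ T:q\in\mathcal A\}=\mathcal A$ is an
isometry of $N$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the closed convex hull of $\mathcal A$ for pointwise
convergence. It is a compact set of quadratic forms, and $q\le Kq'$ still holds
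for $q,q'\in\mathcal Q$. Put $m(z)=\min_{q\in\mathcal Q}q(z)$, so that
$q/K\le m\le q$ for each $q\in\mathcal Q$. Let $\mathcal M_x$ be the convex set
of finitely supported probability measures with barycenter $x$. For
$\mu\in\mathcal M_x$ and $q\in\mathcal Q$ set
\[
J(\mu,q)=\int m\,d\mu-\frac1K\int q(z-x)\,d\mu(z)
=\int\Bigl(m-\frac qK\Bigr)d\mu+\frac{q(x)}K .
\]
We use the minimax theorem in the following form \cite{Fan}. If a real function
on the product of a convex set and a compact convex set is affine in each
variable and continuous in the second, then the infimum over the first variable
commutes with the maximum over the second. We may therefore define
\begin{equation}\label{eq:F}
F(x)=\inf_{\mu\in\mathcal M_x}\max_{q\in\mathcal Q}J(\mu,q)
=\max_{q\in\mathcal Q}\Bigl(\varphi_q(x)+\frac{q(x)}K\Bigr),
\end{equation}
where $\varphi_q$ is the convex envelope of $m-q/K$. Since $0\le\varphi_q\le
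m-q/K$, each $\varphi_q$ is continuous, and $q/K\le F\le m$ for all
$q\in\mathcal Q$. The function $F$ is convex, even, and homogeneous of degree
two, so $N=F^{1/2}$ is an equivalent norm. Formula \eqref{eq:F} depends only on
$\mathcal A$ and the linear structure, which gives the assertion about
isometries.

Fix $x$. Choose $q$ attaining the last maximum in \eqref{eq:F} and a subgradient
of $\varphi_q$ at $x$. This gives a continuous linear functional $\xi$ with
\begin{equation}\label{eq:lower}
F(x+h)\ge F(x)+\xi(h)+q(h)/K\qquad(h\in H).
\end{equation}
For an upper bound we use the other expression in \eqref{eq:F}. Take
$\mu_n\in\mathcal M_x$ with $\max_{\mathcal Q}J(\mu_n,\cdot)\le F(x)+1/n$, and
for each atom $z$ take $q_z\in\mathcal Q$ with $q_z(z)=m(z)$. The translate of
$\mu_n$ by $h$ belongs to $\mathcal M_{x+h}$ and has the same variance for every
form in $\mathcal Q$. Also $m(z+h)\le m(z)+2q_z(z,h)+q_z(h)$. Hence
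\[
F(x+h)\le F(x)+\frac1n+\xi_n(h)+\bar q_n(h),
\]
where $\xi_n=2\int q_z(z,\cdot)\,d\mu_n(z)$ is linear and
$\bar q_n=\int q_z\,d\mu_n(z)$ belongs to $\mathcal Q$. Comparing this with
\eqref{eq:lower} at all real multiples of $h$ gives
$|\xi_n(h)-\xi(h)|\le2(\bar q_n(h)/n)^{1/2}$, which tends to zero. If $\bar q$ is
a cluster point of $(\bar q_n)$, it follows that
\begin{equation}\label{eq:upper}
F(x+h)\le F(x)+\xi(h)+\bar q(h)\qquad(h\in H).
\end{equation}
As $q\ge F$ and $\bar q\le KF$, inequalities \eqref{eq:lower} and
\eqref{eq:upper} imply \eqref{eq:second}.

It remains to find the ellipsoids. Let $F(x)=1$. The last two inequalities show
that $\xi$ is the derivative of $F$ at $x$, so $\xi=2x^*$ with $x^*(x)=1$. Apply
them with $h=z/\tau-x$ and multiply by $\tau^2$. Using
$\tau^2+2\tau x^*(z-\tau x)=x^*(z)^2-x^*(z-\tau x)^2$, we obtain
\[
x^*(z)^2+\Bigl(\frac qK-(x^*)^2\Bigr)(z-\tau x)\le F(z)
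\le x^*(z)^2+\bigl(\bar q-(x^*)^2\bigr)(z-\tau x)
\]
for all $\tau\ne0$, and for $\tau=0$ by continuity. Let $\ell(z)$ be the supremum
over $\tau$ of the left side and $u(z)$ the infimum of the right side.

Both $\ell$ and $u$ are quadratic forms. Indeed, suppose that $a$ is a quadratic
form and that $\inf_\tau a(z-\tau x)$ is finite for every $z$. Then either
$a(x)>0$ and the infimum equals $a(z)-a(z,x)^2/a(x)$, or $a(\cdot,x)=0$ and it
equals $a(z)$. Taking $\tau=0$ gives
\[
F/K\le q/K\le\ell\le F\le u\le\bar q\le KF,
\]
and taking $z=x$, $\tau=1$ gives $\ell(x)=u(x)=1$. Thus $\ell^{1/2}$ and
$u^{1/2}$ are the required Euclidean norms.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\textbf{Step 1. Constructing the group.}
Let $H$ consist of the measurable functions $f$ on $\mathbb R$, modulo null
functions, that are square integrable on $[0,1]$ and satisfy $f(s+1)=d\,f(s)$
almost everywhere. Put
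\[
q_c(f)=\int_c^{c+1}f(s)^2\,ds\quad(c\in\mathbb R),\qquad\|f\|=q_0(f)^{1/2}.
\]
Restriction identifies $H$ with $L_2[0,1]$, and hence with $\ell_2$. We have
$q_{c+1}=d^2q_c$, and $q_{c'}(f)-q_c(f)=(d^2-1)\int_c^{c'}f^2$ for $c\le c'$. So
$q_c$ increases with $c$, and
\begin{equation}\label{eq:window}
d^{2k}q_0\le q_c\le d^{2k+2}q_0\qquad(k=\lfloor c\rfloor).
\end{equation}

Let $\Gamma$ be the group of increasing homeomorphisms $\gamma$ of $\mathbb R$
such that $\gamma(s+1)=\gamma(s)+1$ and both $\gamma$ and $\gamma^{-1}$ are
locally absolutely continuous. Let $G_d$ consist of the operators
\[
Tf=\sigma\cdot(f\circ\gamma)\sqrt{\gamma'},
\]
where $\gamma\in\Gamma$ and $\sigma\colon\mathbb R\to\{-1,1\}$ is measurable and
$1$-periodic. When $\sigma=1$ we write $T_\gamma$. These operators map $H$ onto
$H$ and form a group, by the chain rule. Since $\gamma$ maps $[c,c+1]$ onto
$[\gamma(c),\gamma(c)+1]$, a change of variables gives
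\begin{equation}\label{eq:cuts}
q_c(Tf)=q_{\gamma(c)}(f).
\end{equation}
Together with \eqref{eq:window} this yields
\begin{equation}\label{eq:size}
d^{k}\|f\|\le\|Tf\|\le d^{k+1}\|f\|\qquad(k=\lfloor\gamma(0)\rfloor).
\end{equation}
In particular $D(G_d)\le d$.

\textbf{Step 2. Finding a comeagre orbit.}
Let $\Omega$ be the set of $f\in H$ that are nonzero almost everywhere. It is
dense and invariant under $G_d$. It is a $G_\delta$ set because the measure of
$\{s\in[0,1]:f(s)=0\}$ is upper semicontinuous in $f$. For $f\in\Omega$ put
\[
M_f(s)=\int_{-\infty}^sf(t)^2\,dt .
\]
The integral converges because $d>1$, and $M_f(s+1)=d^2M_f(s)$. Thus $M_f$ is an
increasing homeomorphism of $\mathbb R$ onto $(0,\infty)$. It is locally
absolutely continuous with positive derivative almost everywhere, so its inverse
is locally absolutely continuous as well.

Given $f,g\in\Omega$, the map $\gamma=M_f^{-1}\circ M_g$ therefore belongs to
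$\Gamma$. Differentiating $M_f\circ\gamma=M_g$ gives $(f\circ\gamma)^2\gamma'=g^2$
almost everywhere. The sign $\sigma$ of $g\cdot(f\circ\gamma)$ is $1$-periodic,
and the corresponding element of $G_d$ maps $f$ to $g$.

\textbf{Step 3. Bounding the distortion from below.}
Let $N$ be an equivalent norm and put $D=D_N(G_d)$. If $\gamma\in\Gamma$ fixes a
point $c$, then $T_\gamma$ preserves $q_c$ by \eqref{eq:cuts}. Hence
$\|T_\gamma^{-1}\|_N\ge r(T_\gamma^{-1})=1$, and so $\|T_\gamma\|_N\le D$.

Fix $0<\theta<1$. For each $j\ge1$ choose $c_j$ with
$j\theta-1<c_j<(j-1)\theta$. Both $(j-1)\theta$ and $j\theta$ lie in
$(c_j,c_j+1)$. There is thus a piecewise linear $\gamma_j\in\Gamma$ that fixes
$c_j$ and sends $(j-1)\theta$ to $j\theta$. The composition
$\gamma=\gamma_n\circ\dots\circ\gamma_1$ sends $0$ to $n\theta$, and
$T_\gamma=T_{\gamma_1}\cdots T_{\gamma_n}$. By \eqref{eq:size},
\[
d^{\,n\theta-1}\le\|T_\gamma\|\le C\|T_\gamma\|_N\le CD^n,
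\]
where $C$ depends only on $N$. Taking $n$th roots and letting first $n\to\infty$
and then $\theta\to1$ gives $D\ge d$. This proves \eqref{eq:distortion}.

\textbf{Step 4. Passing to exact transitivity.}
We adapt the usual ultrapower argument \cite[Fact~1.6]{CFR}. Let $H_{\mathcal U}$
be the ultrapower of $H$ along a free ultrafilter on $\mathbb N$. It is a Hilbert
space. The sequences $(T_n)$ in $G_d$ for which $\|T_n\|$ and $\|T_n^{-1}\|$ are
bounded induce a group $\widetilde G$ on $H_{\mathcal U}$ with
$D(\widetilde G)\le d$.

Any two nonzero vectors of $H_{\mathcal U}$ have representatives $(f_n)$ and
$(g_n)$ in $\Omega$ whose norms are bounded above and away from zero. Step~2
provides $T_n\in G_d$ with $T_nf_n=g_n$. Then $\|T_n\|\le d\|g_n\|/\|f_n\|$ and
$\|T_n^{-1}\|\le d\|f_n\|/\|g_n\|$, so $(T_n)$ defines an element of
$\widetilde G$. Hence $\widetilde G$ is transitive on the nonzero vectors.
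Constant sequences leave the canonical copy of $H$ invariant and act on it as
$G_d$. Step~3, applied to the restriction of $N$ to this copy, gives
$D_N(\widetilde G)\ge d$ for every equivalent norm $N$. This completes (a).

\textbf{Step 5. Constructing the invariant norm.}
If $G$ preserves an equivalent norm $N$ up to scale, then $N(Tx)=r(T)N(x)$ for
all $T\in G$ and $x\in H$, so $r$ is multiplicative on $G$.

Conversely, suppose that $r$ is multiplicative. Then
$G_0=\{T/r(T):T\in G\}$ is a group. Its elements have norm at most $b$, and
$b\le D(G)$ because $1/r(T)=r(T^{-1})\le\|T^{-1}\|$. The forms $\|S\,\cdot\|^2$
with $S\in G_0$ satisfy the hypothesis of Lemma~\ref{lem:minimax} with $K=b^2$.
They are permuted by $G_0$ and include $\|\cdot\|^2$. The lemma gives a
$G_0$-invariant norm $N$ with tangent ellipsoids with constant $b$ and
$b^{-1}\|\cdot\|\le N\le\|\cdot\|$.

If $N(v)=N(w)=1$ and $N(v-w)\ge\varepsilon$, the left inequality in
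\eqref{eq:second} gives $N((v+w)/2)^2\le1-\varepsilon^2/(4b^2)$. The right one
gives $\rho_N(t)\le(1+b^2t^2)^{1/2}-1$. The stated bounds on the moduli follow
from $(1+s)^{1/2}\le1+s/2$.
\end{proof}

For bounded groups, the constant in (b) cannot be improved.

\begin{theorem}\label{thm:optimal}
For a bounded group $G$ on $H$, the following three numbers are equal:
\begin{enumerate}
\item[(i)] the infimum of $\sup_{T\in G}\|T\|_E$ over equivalent Euclidean norms
$E$;
\item[(ii)] the infimum of the Banach--Mazur distances from $(H,N)$ to $H$ over
equivalent $G$-invariant norms $N$;
\item[(iii)] the infimum of the numbers $b$ for which some equivalent
$G$-invariant norm has tangent ellipsoids with constant $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a bounded group $r=1$. Part (b), applied with $E$ as the initial norm, shows
that (iii) is at most (i). A single tangent ellipsoid shows that (ii) is at most
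(iii). Finally, if $N$ is invariant and $N\le E\le bN$ with $E$ Euclidean, then
$\|T\|_E\le b$ for all $T\in G$. So (i) is at most (ii).
\end{proof}

\noindent\textbf{Mazur's problem.}
Part (a) answers the problem up to scale in the negative. By
\eqref{eq:distortion}, the groups $G_d$ are moreover pairwise nonconjugate. The
obstruction of part (b) can be read off from \eqref{eq:size}, which gives
$r(T_\gamma)=d^{\,\tau(\gamma)}$, where $\tau(\gamma)=\lim_n\gamma^n(0)/n$ is the
translation number. The failure of $\tau$ to be additive is the bounded Euler
class of the circle \cite{Ghys}. Consequently, a positive solution of Mazur's
isometric problem for all Hilbert spaces cannot rest on transitivity and bounded
distortion alone. It must use the multiplicativity of $r$.

The example cannot be turned into a bounded one by passing to a subgroup. Let
$G\subset G_d$ be a subgroup on which $r$ is multiplicative, and define $G_0$ as
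in Step~5. Composition with any $S\in G_0$ is an order automorphism of the cone
of forms $\int_0^1wf^2$ with $0\le w\in L_\infty[0,1]$. The weights of the forms
$q_0\circ S$ lie between $d^{-2}$ and $d^2$, and their lattice supremum defines a
$G_0$-invariant Euclidean norm. Mazur's problem for bounded groups therefore
remains open.

\begin{thebibliography}{99}

\bibitem{ALM}
Azagra, D., Le Gruyer, E., Mudarra, C.:
Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of
$1$-jets in Hilbert and superreflexive spaces.
J. Funct. Anal. \textbf{274}, 3003--3032 (2018)

\bibitem{Banach}
Banach, S.: Th\'eorie des op\'erations lin\'eaires. Warsaw (1932)

\bibitem{Bernard}
Bernard, P.: Lasry--Lions regularization and a lemma of Ilmanen.
arXiv:1001.3129 (2010)

\bibitem{Cabello}
Cabello S\'anchez, F.: Wheeling around Mazur rotations problem.
arXiv:2109.01906 (2021)

\bibitem{CFR}
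Cabello S\'anchez, F., Ferenczi, V., Randrianantoanina, B.:
On Mazur rotations problem and its multidimensional versions.
S\~ao Paulo J. Math. Sci. \textbf{16}, 406--458 (2022)

\bibitem{Fan}
Fan, K.: Minimax theorems.
Proc. Nat. Acad. Sci. U.S.A. \textbf{39}, 42--47 (1953)

\bibitem{FHBL}
Fang, Z., Hu, T., Bao, M., Liu, Q.:
A martingale proof of simultaneous convex and smooth renorming.
Preprint, arXiv:2611.30792 (2026)

\bibitem{FR}
Ferenczi, V., Rosendal, C.:
Non-unitarisable representations and maximal symmetry.
J. Inst. Math. Jussieu \textbf{16}, 421--445 (2017)

\bibitem{Ghys}
Ghys, \'E.: Groups acting on the circle.
Enseign. Math. (2) \textbf{47}, 329--407 (2001)

\bibitem{Pisier}
Pisier, G.: Martingales with values in uniformly convex spaces.
Israel J. Math. \textbf{20}, 326--350 (1975)

\bibitem{Rolewicz}
Rolewicz, S.: Metric Linear Spaces, 2nd edn. Reidel, Dordrecht (1985)

\bibitem{Tukia}
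Tukia, P.: On quasiconformal groups.
J. Analyse Math. \textbf{46}, 318--346 (1986)

\end{thebibliography}
\end{document}
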